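# A short proof that every bordered Riemann surface is a complete minimal surface bounded by Jordan curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón, Drinovec Drnovšek, Forstnerič and López proved that every conformal minimal immersion of a compact bordered Riemann surface into $\mathbb R^n$ is a uniform limit of complete ones bounded by Jordan curves. We give a short proof of their theorem in full. The Weierstrass data are multiplied by one explicit unipotent orthogonal matrix, built from a high power of an Ahlfors function. This replaces the Riemann–Hilbert problems on boundary arcs, the gluing of sprays and the exposing of boundary points. The function theory we quote is classical, and no existence or approximation theorem for minimal surfaces is assumed.

## 1. Introduction

Let $M$ be a compact connected Riemann surface with nonempty smooth boundary $bM$ and interior $\mathring M$. We prove the main theorem of [ADFL].

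**Theorem** ([ADFL, Theorem 1.1]). *Let $n\ge3$ and let $F\colon M\to\mathbb R^n$ be a conformal minimal immersion of class $C^1(M)$. Then $F$ is a uniform limit on $M$ of continuous maps $\widetilde F\colon M\to\mathbb R^n$ such that:*

1. *$\widetilde F|_{\mathring M}$ is a complete conformal minimal immersion with the same flux as $F$;*
2. *$\widetilde F|_{bM}$ is a topological embedding;*
3. *if $n\ge5$, then $\widetilde F$ is an embedding of $M$.*

### Previous work

Nadirashvili [Na] constructed the first complete bounded minimal disc in $\mathbb R^3$. Martín and Nadirashvili [MN] treated discs with Jordan boundary. Alarcón and Forstnerič [AF15] obtained complete bounded examples with the conformal structure of any bordered Riemann surface. The Theorem was proved in [ADFL], and its method is presented in detail in [AFL21, Chapters 6–7].

That proof divides $bM$ into short arcs and combines two deformations.

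- At the endpoints of the arcs, it attaches long curves, applies the Mergelyan theorem for minimal surfaces on admissible sets [AFL16], and exposes boundary points by a theorem of Forstnerič and Wold [FW].
- Along each arc, it approximately solves a Riemann–Hilbert problem for null curves on a small disc. These local solutions are attached to the rest of the surface by gluing holomorphic sprays.

The extension to countably many ends [AF21] quotes the resulting lemma. The equivariant version of October 2026 [AF26] again uses exposing and the Riemann–Hilbert method. I know of no earlier proof of the Theorem that avoids these tools.

### What is new

The contribution is the proof, which differs from the known one in three ways.

1. **One global formula replaces both deformations** (Proposition 5). It moves the whole boundary at once, in a variable direction, in every dimension $n\ge3$. There are no arcs, so there are no endpoints to expose and no pieces to glue.
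2. **One operation does three jobs.** Multiplication of the Weierstrass data by $e^X$, with $X$ holomorphic and skew-symmetric, increases length, corrects periods and removes double points. It cannot create branch points.
3. **Completeness is measured by a single integral in one variable**, defined in (3). No case analysis of paths is needed.

The proof also shows that the maps $\widetilde F$ are generic in the sense of Baire. The results of [ADFL] on proper immersions into convex domains are not considered here.

### Borrowed ideas

Gaining length $\eta$ at a cost $O(\eta^2)$ by Pythagoras' theorem is Nadirashvili's idea, used here in the form of [ADFL, Lemma 4.2]. Substituting $\sqrt N z^N$ into a quadratic expression, so that the cross term has a small integral, comes from the disc case in [AF15] and [ADFL, Section 3]. Period correction and general position follow the scheme of [AF14, AFL16]. Lower bounds for the metric on whole annuli recall the lacunary constructions of Jones [Jo] and Brito [Br]. Baire's theorem is applied to minimal surfaces, in the compact-open topology, in [AL]. Constant complex rotations of Weierstrass data go back to Goursat, and the matrices in (5) are the Eichler transformations of the theory of quadratic forms.

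## 2. Notation and classical facts

We regard $M$ as one half of its double $\Sigma$, a compact Riemann surface. Let $\mathcal O$ be the algebra of functions holomorphic near $M$. Let $\mathcal A$ be the algebra of functions continuous on $M$ and holomorphic in $\mathring M$. On $\mathbb C^n$ we write $x\cdot y=\sum x_jy_j$ for the bilinear product and $|x|$ for the Euclidean norm. The supremum norm on a set $K$ is $\|\cdot\|_K$.

Besides textbook material, we use three facts.

**(F1)** (Ahlfors [Ah].) There is a nonconstant $g\in\mathcal O$ with $|g|=1$ on $bM$.

**(F2)** (Runge–Mergelyan theorem; [Bi] and [Ro, Theorem 10], see also [FFW, Section 2].) Let $K\subsetneq\Sigma$ be compact, and let $Q\subset\Sigma\setminus K$ be a finite set meeting every component of $\Sigma\setminus K$. Every function continuous on $K$ and holomorphic in its interior is a uniform limit on $K$ of meromorphic functions on $\Sigma$ with poles only in $Q$.

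**(F3)** (Arens [Ar].) If $f_1,\dots,f_n\in\mathcal A$ have no common zero in $M$, then $\sum v_jf_j=1$ for some $v_1,\dots,v_n\in\mathcal A$.

The last fact is used only to smooth the initial immersion.

### The Ahlfors function

Fix $g$ as in (F1). For the disc one can take $g(z)=z$. By the maximum principle, $|g|<1$ in $\mathring M$ and $g$ has a zero $p_0\in\mathring M$. By Hopf's lemma applied to $\log|g|$, we have $dg\ne0$ on $bM$.

Fix $\rho\in(0,1)$ such that $dg\neq0$ on the *collar* $\{p\in M:|g(p)|\ge\rho\}$. On the collar, $g$ is a finite covering of the annulus $\{\rho\le|z|\le1\}$. Put
$$M_r=\{p\in M:|g(p)|\le r\}.$$
Lifting radial segments gives a deformation retraction of $M$ onto $M_\rho$.

The algebra
$$\mathcal R=\bigcup_{k\ge0}g^{-k}\mathcal O$$
plays the role of the Laurent polynomials. It is **dense in $C(bM)$**. To see this, apply (F2) with $K=bM$ and with $Q$ consisting of $p_0$ and a point outside $M$.

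### Weierstrass data

Fix a holomorphic 1-form $\theta$ without zeros near $M$; such a form exists on every open Riemann surface. Fix loops $\gamma_1,\dots,\gamma_J$ in $M_\rho$ that form a basis of $H_1(M,\mathbb Z)$, and put
$$P(f)=\Big(\int_{\gamma_j}f\theta\Big)_{j=1}^J .$$

A *datum* is a map $f\in\mathcal A^n$ with $f\cdot f=0$ and with no zeros on $M$. It is *flat* if its values lie in one complex line through $0$.

A conformal minimal immersion $G$ of class $C^1(M)$ has the datum $f=2\partial G/\theta$. It satisfies $dG=\operatorname{Re}(f\theta)$, and its length element is $|f\theta|/\sqrt2$. If $f'$ is another datum with $P(f')=P(f)$, then
$$G'(p)=G(p_0)+\operatorname{Re}\int_{p_0}^pf'\theta \tag{1}$$
is a well-defined conformal minimal immersion with the same flux as $G$.

Let $\mathfrak g$ be the space of skew-symmetric $n\times n$ matrices with entries in $\mathcal O$. For $X\in\mathfrak g$, the matrix $e^X$ is invertible and preserves $x\cdot y$. Hence **if $f$ is a datum, so is $e^Xf$.**

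We also use the standard family of nonzero vectors
$$\nu(s)=\big(1-s^2,\ i(1+s^2),\ 2s,\ 0,\dots,0\big),\qquad s\in\mathbb C .$$
They are pairwise non-proportional, and
$$\nu\cdot\nu=\nu\cdot\nu'=0,\qquad \nu'\cdot\nu'=4,\qquad x\cdot\nu(s)=(x_1+ix_2)+2x_3s-(x_1-ix_2)s^2. \tag{2}$$

From now on $F$ is the immersion in the Theorem. Let $\mathcal S$ be the set of conformal minimal immersions $M\to\mathbb R^n$ that have the flux of $F$ and whose datum is nonflat and lies in $\mathcal O^n$.

## 3. Periods, smoothing and general position

The results of this section are essentially known; compare [AFL16]. We include short proofs to keep the paper self-contained.

**Lemma 1.** *Let $f$ be a nonflat datum.*

*(a) If $\gamma_0$ is a path joining distinct points $p,q\in M$, then the linear map*
$$\mathfrak g\to(\mathbb C^n)^{J+1},\qquad X\mapsto\Big(\int_{\gamma_j}Xf\,\theta\Big)_{j=0}^J$$
*is surjective.*

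*(b) There is a constant $C$ with the following property. For every datum $f'$ with $\|f'-f\|_{M_\rho}$ small enough, there is $Y\in\mathfrak g$ such that*
$$P(e^Yf')=P(f),\qquad \|Y\|_M\le C\|f'-f\|_{M_\rho}.$$

*Proof.* (a) Changing the homology basis, or the path from $p$ to $q$, composes the map with a linear isomorphism. So we may choose the curves conveniently.

Take $\gamma_1,\dots,\gamma_J$ to be a standard bouquet of simple loops in $\mathring M\setminus\{p,q\}$, whose complement in $M$ is homeomorphic to $bM\times[0,1)$. For the disc, the bouquet is a point. Form $\gamma_0$ from two arcs that join the vertex to $p$ and to $q$, and that meet each other and the bouquet only at the vertex. Let $\Gamma=\bigcup_{j=0}^J\gamma_j$. The bouquet does not separate $\Sigma$, and attaching two arcs with free ends does not change this. By (F2), $\mathcal O$ is dense in $C(\Gamma)$.

Suppose the map is not surjective. Then there are $c_0,\dots,c_J\in\mathbb C^n$, not all zero, such that
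$$\sum_{j=0}^J\int_{\gamma_j}h\,(c_j\cdot Bf)\,\theta=0$$
for all $h\in\mathcal O$ and all constant skew-symmetric matrices $B$. By density this holds for all $h\in C(\Gamma)$. Thus $c_j\cdot Bf$ vanishes on $\gamma_j$, and hence on $M$ by the identity theorem. Since $B$ is arbitrary, all $2\times2$ minors of the pair $(c_j,f)$ vanish. Taking $j$ with $c_j\ne0$ shows that $f$ is flat, a contradiction.

(b) By (a), there is a finite-dimensional subspace $L\subset\mathfrak g$ on which $Y\mapsto P(Yf)$ is an isomorphism onto $(\mathbb C^n)^J$. Apply the implicit function theorem at $(0,f)$ to the smooth map
$$L\times C(M_\rho,\mathbb C^n)\ni(Y,f')\mapsto P(e^Yf').$$
It gives a $C^1$ solution $Y=Y(f')$ with $Y(f)=0$, and the estimate follows. ∎

**Lemma 2.** *$F$ is a uniform limit of elements of $\mathcal S$.*

*Proof.* Let $f$ be the datum of $F$, and suppose first that it is flat. After an orthogonal change of coordinates in $\mathbb R^n$, its values are multiples of $\nu(0)=(1,i,0,\dots,0)$. Then $f\theta=\nu(0)\,d\phi$, where $\phi=F_1-iF_2$ is holomorphic and $d\phi\ne0$. The forms $\nu(\varepsilon\phi)\,d\phi$ are exact. They define nonflat data for $\varepsilon\ne0$, and they tend to $f\theta$ as $\varepsilon\to0$. By (1), we may therefore assume that $f$ is nonflat.

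By (F3) and (F2), there is $v\in\mathcal O^n$ such that $f\cdot v$ has no zeros on $M$. By (F2), we can choose $u\in\mathcal O^n$ arbitrarily close to $f$. Then $u\cdot u$ is small, while $u\cdot v$ stays away from zero. The quadratic equation $(u+\tau v)\cdot(u+\tau v)=0$ therefore has the small solution
$$\tau=-\frac{u\cdot u}{u\cdot v}\left(1+\sqrt{1-\frac{(u\cdot u)(v\cdot v)}{(u\cdot v)^2}}\,\right)^{-1}\in\mathcal O ,$$
where the square root is the principal one. So $u+\tau v\in\mathcal O^n$ is a datum close to $f$. Correct its periods by Lemma 1(b). The result is still close to $f$, hence nonflat, and (1) gives the required element of $\mathcal S$. ∎

Put $Z=bM$ if $n\in\{3,4\}$, and $Z=M$ if $n\ge5$. In both cases $2\dim Z<n$.

**Lemma 3.** *Let $D\subset Z\times Z$ be a nonempty compact set disjoint from the diagonal. Every $G\in\mathcal S$ is a uniform limit of maps $G'\in\mathcal S$ with $G'(p)\ne G'(q)$ for all $(p,q)\in D$.*

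*Proof.* Let $f$ be the datum of $G$. For each $(p,q)\in D$, the map in Lemma 1(a) is surjective on some finite-dimensional subspace of $\mathfrak g$. The same subspace works for nearby pairs. By compactness, one finite-dimensional subspace $L$ works for all of $D$.

In particular, the small $X\in L$ with $P(e^Xf)=P(f)$ form a manifold $T$, whose tangent space at $0$ is $\{X\in L:P(Xf)=0\}$. For $X\in T$, formula (1) with $f'=e^Xf$ defines $G_X\in\mathcal S$. Put
$$\Delta(X,p,q)=G_X(q)-G_X(p).$$
For $(p,q)\in D$, the derivative of $\Delta$ along $T$ at $0$ is $X\mapsto\operatorname{Re}\int_p^qXf\theta$. It is onto $\mathbb R^n$ by the choice of $L$. After shrinking $T$, the map $\Delta(\cdot,p,q)$ is therefore a submersion for all $(p,q)$ in a neighbourhood $D'$ of $D$ in $Z\times Z$.

By the parametric form of Sard's theorem, $0$ is a regular value of $\Delta(X,\cdot,\cdot)|_{D'}$ for almost every $X\in T$. (When $Z=M$, apply it separately on the four products of $\mathring M$ and $bM$.) Since $2\dim Z<n$, the value $0$ is then omitted. Take such an $X$ close to $0$. ∎

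## 4. The deformation

For a harmonic map $G\colon\mathring M\to\mathbb R^n$, define
$$\mu_G(t)=\min_{|g|=t}\left|\frac{2\partial G}{dg}\right|\quad(\rho\le t<1),\qquad \ell(G)=\int_\rho^1\mu_G(t)\,dt . \tag{3}$$
The function $\mu_G$ is continuous, and $\ell(G)$ is finite for $G\in\mathcal S$.

**A conformal minimal immersion $G$ of $\mathring M$ with $\ell(G)=\infty$ is complete.** Indeed, $|g|\to1$ along any divergent path. A tail $\gamma$ of the path lies in the collar and starts at some level $|g|=t_0<1$. Then
$$\sqrt2\,\operatorname{length}(G\circ\gamma)\ \ge\ \int_\gamma\mu_G(|g|)\,|dg|\ \ge\ \int_{t_0}^1\mu_G(t)\,dt=\infty. \tag{4}$$

Our aim is thus to increase $\ell$ while hardly moving the surface. We first choose the direction in which to push the boundary.

**Lemma 4.** *Let $f\in\mathcal O^n$ be a datum, let $V\colon bM\to\mathbb R^n$ be continuous, and let $\eta>0$. There are $w,a\in\mathcal R^n$ with*
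$$w\cdot w=w\cdot a=0,\qquad a\cdot a=1,$$
*such that $|V\cdot w|<\eta|w|$ and $f\cdot w\ne0$ everywhere on $bM$.*

*Proof.* For $p\in bM$, the real vectors $e$ with $f(p)\cdot e=0$ form an $(n-2)$-plane that depends smoothly on $p$. The union of these planes has measure zero in $\mathbb R^n$. After rotating the coordinates, we may therefore assume that $f_3$ has no zeros on $bM$.

Choose a smooth map $W\colon bM\to\mathbb R^n$ with $|W-V|<\eta$. Adding a small generic constant, we may assume that $W_1-iW_2$ has no zeros. By (2), the continuous function
$$s_0=\frac{W_3+\sqrt{W_1^2+W_2^2+W_3^2}}{W_1-iW_2}$$
satisfies $W\cdot\nu(s_0)=0$. Hence $|V\cdot\nu(s)|<\eta|\nu(s)|$ on $bM$ for $s=s_0$, and so also for every $s$ uniformly close to $s_0$. Choose such an $s$ in $\mathcal R$.

For $p\in bM$, consider the polynomial $c\mapsto f(p)\cdot\nu(s(p)+c)$. It has degree at most two, its coefficients are smooth in $p$, and it is not identically zero because $f_3(p)\ne0$. Its simple roots are locally smooth functions of $p$. A double root is a simple root of the derivative, to which the same remark applies. So, as $p$ runs over $bM$, all the roots lie on countably many smooth curves in $\mathbb C$.

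Choose a small constant $c$ off these curves, and put $w=\nu(s+c)$ and $a=\frac12\nu'(s+c)$. The required identities follow from (2). ∎

The next proposition is the core of the proof.

**Proposition 5.** *Let $G\in\mathcal S$, let $H\colon bM\to\mathbb R^n$ be continuous, and let $\eta>0$. There is $G'\in\mathcal S$ with*
$$\ell(G')\ge\ell(G)+\eta,\qquad \|G'-H\|_{bM}^2\le\|G-H\|_{bM}^2+16\eta^2 .$$

*Proof.* Let $f$ be the datum of $G$. Put $V=G-H$ on $bM$, and take $w,a$ from Lemma 4.

**Step 1: the formula.** Define a skew-symmetric matrix $B$ with entries in $\mathcal R$ by
$$Bx=(w\cdot x)\,a-(a\cdot x)\,w .$$
Since $Bw=0$ and $Ba=-w$, we have $B^2x=-(w\cdot x)w$ and $B^3=0$. Thus, for any scalar $\zeta$,
$$e^{\zeta B}f=f+\zeta Bf-\tfrac12\zeta^2(f\cdot w)\,w. \tag{5}$$

The function $\kappa=dg/(g\theta)$ belongs to $\mathcal R$, and $\kappa(f\cdot w)w$ has no zeros on $bM$. Since $\mathcal R$ is dense in $C(bM)$, we can choose $h\in\mathcal R$ so that
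$$U=-h^2\kappa\,(f\cdot w)\,w\in\mathcal R^n$$
satisfies
$$2\eta<|U|<3\eta,\qquad |V\cdot U|<3\eta^2\qquad\text{on }bM. \tag{6}$$
The bound on $V\cdot U$ follows from the bound on $|U|$, because $U$ is a multiple of $w$.

For a positive integer $N$, set
$$X_N=2\sqrt N\,g^N\kappa h\,B .$$
Then (5) becomes
$$\boxed{\,e^{X_N}f\,\theta=f\theta+X_Nf\,\theta+U\,d(g^{2N}).\,} \tag{7}$$

Fix $k$ so that multiplication by $g^k$ removes the poles of $\kappa hB$, $U$, $\kappa U$ and $dU/\theta$ in $M$. Below, $N>k$ is large, and $C$ denotes constants independent of $N$. Then $X_N\in\mathfrak g$, and on $M$ we have
$$|X_N|\le C\sqrt N\,|g|^{N-k},\qquad |e^{X_N}f|\le CN .$$

**Step 2: the periods.** The first of these bounds gives $\|e^{X_N}f-f\|_{M_\rho}\le C\sqrt N\rho^N$. By Lemma 1(b), there is $Y_N\in\mathfrak g$ with $\|Y_N\|_M\le C\sqrt N\rho^N$ such that the datum
$$f_N=e^{Y_N}e^{X_N}f\in\mathcal O^n$$
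has the same periods as $f$. It is nonflat for large $N$, because $f_N\to f$ on $M_\rho$. So (1) defines $G_N\in\mathcal S$ with datum $f_N$.

The correction is negligible on all of $M$:
$$\|f_N-e^{X_N}f\|_M\le CN^{3/2}\rho^N\le C/N .$$
Substituting $U\,d(g^{2N})=d(g^{2N}U)-g^{2N}dU$ into (7), we obtain
$$f_N\theta=f\theta+d(g^{2N}U)+E_N\theta,\qquad |E_N|\le\epsilon_N(|g|)\quad\text{on }M, \tag{8}$$
where $\epsilon_N(t)=C\big(\sqrt N\,t^{N-k}+1/N\big)$. This function is increasing in $t$, and
$$\epsilon_N(r)\to0\quad\text{for each }r<1,\qquad \int_0^1\epsilon_N(t)\,dt\to0 . \tag{9}$$

**Step 3: the position.** Every point of $bM$ is reached from $p_0$ by a path of uniformly bounded length in $M_\rho$, followed by a lift under $g$ of a radial segment. On the collar, $|\theta|\le C|dg|$. Along such a path, therefore,
$$\int|E_N\theta|\le C\epsilon_N(\rho)+C\int_\rho^1\epsilon_N(t)\,dt\longrightarrow0 .$$
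Since $g^{2N}U$ vanishes at $p_0$, integrating (8) gives
$$G_N=G+\operatorname{Re}(g^{2N}U)+o(1)\qquad\text{uniformly on }bM .$$
On $bM$ we have $|g|=1$, so (6) yields
$$|G_N-H|^2\le|V|^2+2|V\cdot U|+|U|^2+o(1)\le|V|^2+15\eta^2+o(1).$$

**Step 4: the length.** Let $r\in(\rho,1)$ be so close to $1$ that $|U|>2\eta$ wherever $r\le|g|\le1$. Let $C_0$ be the maximum of $|f\theta/dg|+|dU/dg|$ on the collar; it depends on neither $N$ nor $r$. By (8),
$$\mu_{G_N}(t)\ge2\eta\cdot2Nt^{2N-1}-C_0-C\epsilon_N(t)\qquad(r\le t<1).$$
By (8) and (9), $f_N\to f$ uniformly on $M_r$, so $\mu_{G_N}\to\mu_G$ uniformly on $[\rho,r]$. Also $\int_r^12Nt^{2N-1}dt=1-r^{2N}\to1$. Using (9) again, we get
$$\liminf_{N\to\infty}\ell(G_N)\ge\int_\rho^r\mu_G(t)\,dt+2\eta-C_0(1-r).$$
Letting $r\to1$ gives $\liminf_{N}\ell(G_N)\ge\ell(G)+2\eta$.

By Steps 3 and 4, $G'=G_N$ has both required properties when $N$ is large. ∎

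**Corollary 6.** *For every $\lambda>0$, each $G\in\mathcal S$ is a uniform limit of maps $G'\in\mathcal S$ with $\ell(G')\ge\lambda$.*

*Proof.* Starting from $G$, apply Proposition 5 successively $m$ times, always with the same $H=G|_{bM}$ and $\eta=\lambda/m$. The resulting map $G'$ has $\ell(G')\ge\lambda$. By the maximum principle,
$$\|G'-G\|_M^2=\|G'-G\|_{bM}^2\le16m\eta^2=16\lambda^2/m .$$
This tends to $0$ as $m\to\infty$. ∎

## 5. Proof of the Theorem

Let $\mathcal X$ be the closure of $\mathcal S$ in $C(M,\mathbb R^n)$. It is a complete metric space, and $F\in\mathcal X$ by Lemma 2.

Uniform convergence of harmonic maps implies locally uniform convergence of their derivatives in $\mathring M$. Hence every $G\in\mathcal X$ is harmonic in $\mathring M$, satisfies $\partial G\cdot\partial G=0$ there, and has the flux of $F$. For the same reason, $G\mapsto\int_\rho^r\mu_G$ is continuous on $\mathcal X$ for each $r\in(\rho,1)$. So $\ell$, the supremum of these functions, is lower semicontinuous.

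Write the complement of the diagonal in $Z\times Z$ as a union of nonempty compact sets $D_1,D_2,\dots$. For each $j\ge1$, each of the following conditions defines an open subset of $\mathcal X$:

- $\partial G$ has no zeros on $M_{j/(j+1)}$;
- $\ell(G)>j$;
- $G(p)\ne G(q)$ for all $(p,q)\in D_j$.

All three sets are dense. The first contains $\mathcal S$, the second is dense by Corollary 6, and the third is dense by Lemma 3. By Baire's theorem, the maps $\widetilde F$ that satisfy all these conditions for all $j$ form a dense $G_\delta$ subset of $\mathcal X$. In particular, they approximate $F$ uniformly on $M$.

Such a map $\widetilde F$ is a conformal minimal immersion on $\mathring M$ with the flux of $F$. It has $\ell(\widetilde F)=\infty$, so it is complete by (4). It is continuous and injective on the compact set $Z$, hence a topological embedding of $Z$. Finally, $Z\supset bM$ for every $n\ge3$, and $Z=M$ for $n\ge5$. This proves all three assertions. ∎
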